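\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\V}{\ensuremath{\mathcal{VMLV}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Cl}{\mathcal{C}^{\beta,\theta}_q}
\newcommand{\Dom}{\mathrm{Dom}(\delta)}

\begin{document}
\title{Sharp conditions for stochastic integration with respect to volatility modulated L\'evy--driven Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an anticipative integral with respect to volatility modulated L\'evy--driven Volterra (\V) processes on the real line, as a limit of Riemann sums. The L\'evy process is arbitrary, and neither the volatility nor the integrand has to be Malliavin differentiable. Integrands are described by their regularity in time and by their sensitivity to the nearby noise, and we find the exact range of these two exponents in which the integral exists. We also determine how much Malliavin regularity guarantees Skorohod integrability after multiplication by an arbitrary bounded volatility. One derivative is not enough.
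\end{abstract}
{\bf Keywords:} Volatility modulated Volterra process, anticipative integral, Riemann sums, enlargement of filtrations, Skorohod integral

\section{Introduction}
\subsection{Motivation}
This paper gives sharp conditions for the existence of anticipative integrals $\int Y\,dX$, where $X$ is a volatility modulated L\'evy--driven Volterra (\V) process
\begin{equation}\label{firstV}
X(t)=\int_{-\infty}^t g(t,s)\sigma(s)\,dL(s).
\end{equation}
Here $L$ is a L\'evy process, the volatility $\sigma$ is predictable, and the deterministic kernel $g$ may be singular on the diagonal. Such processes are used as models for turbulence and energy prices, and they are typically not semimartingales.

Our starting point is the work of \citet{BBPV}. Building on \citet{AMN}, they defined the integral as a Skorohod integral plus a term containing a Malliavin derivative. They treat Brownian motion and centred square integrable pure jump processes separately, both started at time zero, and they leave two problems open: to allow a Gaussian part and a jump part together, and to work on the whole real line. In addition, the Skorohod integrability of a certain product $K\sigma$ is a hypothesis in their definition.

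That definition has been extended to generalised random variables by \citet{BBS}, to Hilbert-valued processes with Gaussian noise by \citet{BS}, and to pure jump drivers without second moments by \citet{DV}. \citet{BKO} study a Skorohod type integral without volatility modulation, and \citet{DMR} use fractional calculus to integrate pathwise. For adapted integrands one can go beyond the condition of \citet{Young} without Malliavin derivatives, by stochastic sewing \citep{Le,MP} or by martingale representation \citep{COR}.

Our main contribution is an integral which settles both problems under explicit and optimal conditions on $Y$. To describe a special case, let $L$ be any L\'evy process, let $\sigma$ have locally bounded paths, and let $g(t,s)$ behave like $(t-s)^{H-1/2}$ near the diagonal, with $0<H<1$. Write $\Delta_{s,u}Z$ for the error in predicting $Z$ from the past up to time $s$ and the increments of $L$ after time $u$. Suppose that, for $s\le t\le u$,
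\[
\|Y(t)-Y(s)\|_2\le C(t-s)^\beta,\qquad
\|\Delta_{s,u}(Y(t)-Y(s))\|_2\le C(t-s)^\beta(u-s)^\theta .
\]
Theorem~\ref{main} shows that the Riemann sums converge, for all choices of partitions and evaluation points, if
\[
\beta+H+\min(\theta,1/2)>1 .
\]
For $\theta=0$ this is Young's condition. For $\theta=1/2$ it asks no more than is needed for deterministic integrands. Theorem~\ref{sharp} shows that the conclusion fails for all other exponents, including the critical ones, for every non-deterministic L\'evy process. The general results also cover unbounded volatility and, for pure jump drivers, kernels which are not square integrable.

Our second contribution concerns the hypothesis on $K\sigma$ and applies to all kernels. For a volatility which is merely bounded and predictable, the criteria of \citet{AN} and \citet{ALV} require two Malliavin derivatives of $K$. Theorem~\ref{mult} shows that it suffices to weight the $n$th chaos of $K$ by a non-decreasing sequence $w(n)$ with $\sum 1/w(n)<\infty$. If $L$ has a Gaussian part, this condition on $w$ is also necessary.

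Conditioning on the increments outside an interval is a classical device, see \citet{PP}, \citet{NP} and \citet{PTT}. The reduction of arbitrary partitions to dyadic ones follows the pattern of stochastic sewing. The new step is to condition on all dyadic scales in turn, which converts an anticipating sum into It\^o integrals in enlarged filtrations, up to a small remainder.

The paper is organised as follows. Section~\ref{SectMall} contains the criterion for Skorohod integrability, and Section~\ref{SectVMLV} specifies the integrators. In Section~\ref{SectInt} we construct the integral, prove optimality and compare with the definition of \citet{BBPV}. Properties and applications follow in Section~\ref{SectProp}, and Section~\ref{SectConcl} concludes.

\subsection{Preliminaries}
We work with a filtration $(\F_t)_{t\in\R}$ satisfying the usual conditions. Let $L$ be a two-sided L\'evy process with $L(0)=0$ such that, for $s<t$, the increment $L(t)-L(s)$ is $\F_t$-measurable and independent of $\F_s$. Its triplet for the truncation function $\tau(z)=z\I_{\{|z|\le1\}}$ is $(\gamma,c^2,\ell)$, its Gaussian part is $cB$, and its compensated jump measure is $\widetilde N$. We write $\|\cdot\|_q$ for the norm of $L^q(P)$ and $|\cdot|_q$ for the $L^q$ norm with respect to Lebesgue measure. Constants $C$ may change from line to line.

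\subsubsection{Integration with respect to $L$}
By \citet{BGP}, a predictable process $\phi$ is $L$-integrable over a possibly unbounded interval if and only if, almost surely,
\[
\int\Big(c^2\phi^2+\int_\R\big(1\wedge(\phi z)^2\big)\ell(dz)
+\Big|\gamma\phi+\int_\R\big(\tau(\phi z)-\phi\tau(z)\big)\ell(dz)\Big|\Big)ds<\infty .
\]
In that case
\begin{equation}\label{MV}
\phi\,dL=dM+dV,\qquad dM=c\phi\,dB+\int_\R\tau(\phi z)\,\widetilde N(dz,ds),
\end{equation}
where $\langle M\rangle$ is continuous, and both $\langle M\rangle$ and $V$ have finite total variation over the whole interval.

\begin{description}
\item[Assumption A] The number $p\in(1,2]$ satisfies $\int_{|z|\le1}|z|^p\ell(dz)<\infty$, and $c=0$ if $p<2$. We put $p'=p/(p-1)$.
\end{description}
Every L\'evy process satisfies this with $p=2$. Let $L_R$ be obtained from $L$ by deleting the jumps of modulus larger than $R$. We allow $R=\infty$ if $\E|L(1)|^p<\infty$. For predictable $\phi$ and $-1\le a<b\le1$,
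\begin{equation}\label{BDG}
\Big\|\sup_{a\le t\le b}\Big|\int_a^t\phi\,dL_R\Big|\,\Big\|_p\le C\Big(\E\int_a^b|\phi(s)|^p\,ds\Big)^{1/p}.
\end{equation}
This follows from the Burkholder--Davis--Gundy inequality, the bound $(\sum x_i^2)^{p/2}\le\sum|x_i|^p$ for the jumps, and H\"older's inequality for the drift. The constant depends only on $p$, $R$ and the triplet.

\subsubsection{Conditioning outside an interval}
For $a\le b$ put
\[
\F_{a,b}=\F_a\vee\sigma\big(L(t)-L(b):t\ge b\big),\qquad \Delta_{a,b}Z=Z-\E[Z\,|\,\F_{a,b}].
\]
The $\sigma$-field $\F_{a,b}$ decreases when the interval $[a,b]$ grows. For $q\ge1$,
\begin{equation}\label{best}
\|\Delta_{a,b}Z\|_q\le2\|Z-Z'\|_q\qquad\text{for every $\F_{a,b}$-measurable $Z'$.}
\end{equation}
For fixed $b$, the process $L_R$ remains a L\'evy process up to time $b$ in the filtration $(\F_{t,b})_{t\le b}$. Hence \eqref{BDG} also holds in this filtration. By approximation with simple processes, the enlargement does not change the integrals of $(\F_t)$-predictable integrands.

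\section{A criterion from Malliavin calculus}\label{SectMall}
In this section and in Subsection~\ref{SectComp} we work in the \emph{$L^2$ setting}: time is restricted to $[0,1]$, $L$ is centred and square integrable, $(\F_t)$ is its completed natural filtration, and $\F=\F_1$.

\subsection{Background}
We refer to \citet{SUV} and, for our normalisation, to \citet[Section 3]{DV}. Let $\T=[0,1]\times\R$ and $\mu(ds,dz)=ds\,\bar\ell(dz)$, where $\bar\ell$ is $\ell$ plus, if $c>0$, a unit mass at zero. Let $I_n$ be the multiple integrals for the random measure which equals $dB$ on $\{z=0\}$ and $\widetilde N$ elsewhere. Every $u\in L^2(P\times\mu)$ has a chaos expansion $u(x)=\sum_nI_n(f_n(\cdot,x))$, with $f_n$ symmetric in its first $n$ variables. The Skorohod integral $\delta$ is the adjoint of the Malliavin derivative $D$, whose domain is $\mathbb D^{1,2}$. Both operators are closed. With $\widetilde f_n$ denoting the symmetrisation in all variables,
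\begin{equation}\label{dom}
\E[\delta(u)^2]=\sum_{n\ge0}(n+1)!\int_{\T^{n+1}}\widetilde f_n^{\,2}\,d\mu^{n+1},
\end{equation}
and $u\in\Dom$ precisely when this series converges. Put $e(0)=c$ and $e(z)=z$ for $z\ne0$. Then $\int_0^1\phi\,dL=\delta(e\phi)$ for predictable square integrable $\phi$.

Let $\mathcal S$ be the set of variables $F=\varphi(L(t_1),\dots,L(t_k))$ with $\varphi$ smooth and compactly supported. For such $F$, $D_{s,0}F$ is the Brownian derivative, and $D_{s,z}F$, $z\ne0$, is the change in $F$ caused by an extra jump $z$ at time $s$. Thus, with $F^+=F+\I_{\{z\ne0\}}D_{s,z}F$,
\begin{equation}\label{product}
|D_{s,z}F|\le C_F|e(z)|,\qquad |F^+|\le\sup|\varphi|,\qquad D(FZ)=Z\,DF+F^+DZ .
\end{equation}
The product rule is immediate for $Z\in\mathcal S$. It extends to $Z\in\mathbb D^{1,2}$ because $\mathcal S$ is dense in that space \citep{GL}.

\subsection{Multiplication by a predictable volatility}
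Let $\Pi^s_k$ be the projection in $L^2(P)$ which keeps, in each chaos kernel, the part where exactly $k$ time variables exceed $s$. Identify $L^2(P)$ with the tensor product of $L^2(\F_s)$ and the $L^2$ space of the increments after $s$. Then $\Pi^s_k$ is the projection onto the $k$th chaos in the second factor. In particular, it commutes with multiplication by bounded $\F_s$-measurable variables.

For a sequence $w(0),w(1),\dots$ of positive numbers put
\[
A_w=\sum_{n\ge0}\frac1{w(n)},\qquad
\|u\|_w^2=\sum_{n\ge0}w(n)\,\E\int_\T I_n(f_n(\cdot,x))^2\,\mu(dx),
\]
and let $\mathbb L_w$ be the space of $u\in L^2(P\times\mu)$ with $\|u\|_w<\infty$. For $w(n)=n+1$ this is the usual space $\mathbb L^{1,2}$.

\begin{theorem}\label{mult}
(1) Let $A_w<\infty$, let $\sigma$ be predictable and let $u\in L^2(P\times\mu)$. Then $\sigma u\in\Dom$ and
\begin{equation}\label{rank}
\E[\delta(\sigma u)^2]\le A_w\sum_{k\ge0}w(k)\,\E\int_\T|\sigma(s)\Pi^s_ku(s,z)|^2\,\mu(ds,dz),
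\end{equation}
provided the right-hand side is finite. In particular, if $w$ is non-decreasing and $\sigma$ is bounded,
\begin{equation}\label{rank2}
\|\delta(\sigma u)\|_2\le\sqrt{A_w}\,\sup|\sigma|\,\|u\|_w .
\end{equation}
(2) Let $c>0$, and let $w$ be non-decreasing with $A_w=\infty$. Then there are $u\in\mathbb L_w$ and a bounded predictable $\sigma$ with $\sigma u\notin\Dom$.
\end{theorem}
Thus $\mathbb L^{1,2}$ is too large, whereas $w(n)=(n+1)\log^{1+\eta}(n+2)$ works for every $\eta>0$.
\begin{proof}
Proof of (1). Suppose first that $\sigma=1$. For $x_0,\dots,x_n\in\T$ with distinct time coordinates, let $k_i$ be the number of these points which are later than $x_i$, and let $a_i=f_n((x_j)_{j\ne i},x_i)$. The $k_i$ form a permutation of $0,\dots,n$. By the Cauchy--Schwarz inequality,
\[
(n+1)^2\widetilde f_n(x_0,\dots,x_n)^2=\Big(\sum_ia_i\Big)^2\le A_w\sum_iw(k_i)a_i^2 .
\]
The terms on the right have equal integrals. Hence the $n$th term of \eqref{dom} is at most $A_w\,n!\int w(k_0)a_0^2\,d\mu^{n+1}$, and summing over $n$ gives \eqref{rank}.

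For bounded $\sigma$, apply this to $\sigma u$ and use that $\sigma(s)$ commutes with $\Pi^s_k$. For general $\sigma$, apply the bounded case to differences of the processes $\sigma\I_{\{|\sigma|\le j\}}$, and use $\inf w>0$ and the closedness of $\delta$. Finally, \eqref{rank2} holds because $\Pi_k^s$ preserves each chaos and vanishes on those of order below $k$.

Proof of (2). Suppose that all such products lie in $\Dom$. By the closed graph theorem, $(\sigma,u)\mapsto\delta(\sigma u)$ is continuous in each variable. The uniform boundedness principle then gives
\begin{equation}\label{bil}
\|\delta(\sigma u)\|_2\le C\sup|\sigma|\,\|u\|_w,
\end{equation}
and this extends to complex-valued processes. We only use fields supported on $\{z=0\}$. For $\lambda>0$ put $x(s)=\lambda^2(1-s)$ and
\[
f(s)=\frac1{w(\lfloor2x(s)\rfloor)},\quad a=\int_0^1f(s)\,ds,\quad
\sigma(s)=e^{i\lambda B(s)},\quad u(s)=f(s)e^{i\lambda(B(1)-B(s))}.
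\]
The $n$th chaos of $u(s)$ has squared norm $f(s)^2e^{-x(s)}x(s)^n/n!$. Write $u=u_1+u_2$, where $u_1(s)$ consists of the chaoses of order at most $2x(s)$. Then $\|u_1\|_w^2\le a$. For $n>2x$ we have
\[
e^{-x}x^n/n!\le e^{-n/2}(n/2)^n/n!\le(\sqrt e/2)^n .
\]
So the squared norm of $u_2$ for the weight $(n+1)^2$ is at most $C|f|_2^2\le Ca$. Applying \eqref{bil} to $u_1$ and \eqref{rank2} to $u_2$, we get $\|\delta(\sigma u)\|_2\le C\sqrt a$, uniformly in $\lambda$. On the other hand, integration by parts gives
\[
\delta(\sigma u)=\delta\big(fe^{i\lambda B(1)}\big)=e^{i\lambda B(1)}\Big(\int_0^1f\,dB-i\lambda a\Big),
\]
which has modulus at least $\lambda a$. Hence $\lambda^2a=\int_0^{\lambda^2}dx/w(\lfloor2x\rfloor)$ is bounded in $\lambda$. This contradicts $A_w=\infty$.
\end{proof}

\section{Volatility modulated Volterra processes on the real line}\label{SectVMLV}
We return to a general L\'evy process and filtration. We integrate over $[0,1]$; other compact intervals reduce to this by an affine change of time. Only the increments of \eqref{firstV} matter, so we set $g(t,s)=0$ for $s\ge t$ and work with
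\[
X(t)=\int_{-\infty}^1\big(g(t,s)-g(0,s)\big)\sigma(s)\,dL(s),\qquad 0\le t\le1 .
\]
\begin{description}
\item[Assumption B] There is $\alpha\in\R$, with $H:=\alpha+1/p\in(0,1)$, such that the following holds.
\begin{enumerate}
\item The kernel $g$ is measurable, and continuously differentiable in $t\in[0,1]$ for $t>s$. For $t\in[0,1]$,
\[
|g(t,s)|\le C(t-s)^\alpha\ \ (0<s<t),\qquad|\partial_tg(t,s)|\le C(t-s)^{\alpha-1}\ \ (-1<s<t).
\]
\item The process $\sigma$ is predictable, and almost all its paths lie in $L^r[-1,1]$, where $\max(p,1/H)<r\le\infty$.
\item There is a measurable $\psi$ with $|\partial_tg(t,s)|\le\psi(s)$ for $t\in[0,1]$, $s\le-1$, such that $\psi\sigma$ is $L$-integrable over $(-\infty,-1]$.
\end{enumerate}
\end{description}
Define $m\in[p,\infty)$ by $1/m=1/p-1/r$, so that
\begin{equation}\label{expo}
0<\alpha+1/m=H-1/r<1 .
\end{equation}
Write $X=X_1+X_2+X_3$ for the contributions of $(0,1]$, $(-1,0]$ and $(-\infty,-1]$. By \eqref{expo} and H\"older's inequality, the integrands of $X_1(t)$ and $X_2(t)$ have paths in $L^p$. The integrand of $X_3(t)$ is dominated by $|\psi\sigma|$. So $X$ is well defined.

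\subsection{Examples}
\begin{ex}
The gamma kernel $g(t,s)=(t-s)^{\nu-1}e^{-\lambda(t-s)}$ from turbulence satisfies the kernel bounds with any $\alpha\le\nu-1$ and $\psi(s)=Ce^{\lambda s/2}$. For $p=2$ this covers all $\nu>1/2$. Part~3 holds, for instance, if $L$ is square integrable and $\sup_s\E[\sigma(s)^2]<\infty$. Ornstein--Uhlenbeck and CARMA kernels are covered with $\alpha=0$.
\end{ex}
\begin{ex}
For $g(t,s)=(t-s)^\alpha$ we take $\psi(s)=C|s|^{\alpha-1}$. With $\sigma=1$ we obtain fractional Brownian motion and fractional L\'evy processes. If $L$ is symmetric stable with index $p_0\in(1,2)$ and $0<\alpha+1/p_0<1$, we obtain linear fractional stable motion, and we choose $p$ slightly larger than $p_0$.
\end{ex}
\begin{rem}
For Brownian motion and $H<1/2$, the restriction $r>1/H$ is needed already to define $X$. Indeed, $\sigma(s)=(1-s)^{-H}(\log\frac2{1-s})^{-1/2}\I_{(0,1)}(s)$ lies in $L^{1/H}$, but $(1-s)^{H-1/2}\sigma(s)$ is not square integrable.
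\end{rem}

\subsection{Localisation}
We call $X=X_1+X_2+X_3$ \emph{reduced} if $X_1$ and $X_2$ are driven by some $L_R$, with a volatility in $L^r(\Omega\times[-1,1])$, and $X_3$ is any process with $\|X_3(v)-X_3(u)\|_p\le C|v-u|$. The $\sigma$-fields $\F_{a,b}$ always refer to the original $L$.

\begin{lem}\label{local}
Under Assumptions A and B there are reduced processes $X^n$ and events $\Omega_n$ with $P(\Omega_n)\to1$ such that, for each $t$, $X(t)=X^n(t)$ a.s.\ on $\Omega_n$.
\end{lem}
\begin{proof}
Decompose $\psi\sigma\,dL$ on $(-\infty,-1]$ as in \eqref{MV}. Let $\Omega_n$ be the event that $L$ has no jump of modulus larger than $n$ in $[-1,1]$, and that $|\sigma\I_{[-1,1]}|_r$ and the total variations of $\langle M\rangle$ and $V$ are less than $n$. In $X_1$ and $X_2$, replace $L$ by $L_n$ and set $\sigma$ to zero after the stopping time $\inf\{t:|\sigma\I_{[-1,t]}|_r>n\}$. Put $X_3^n=\I_{\Omega_n}X_3$. Now $X_3(v)-X_3(u)$ is the integral against $M+V$ of a deterministic function bounded by $|v-u|$. Stopping $M$ when $\langle M\rangle$ reaches $n$ gives $\|X^n_3(v)-X^n_3(u)\|_2\le(\sqrt n+n)|v-u|$.
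\end{proof}

\section{Stochastic integration}\label{SectInt}
\subsection{The integral and the main result}
For a partition $\pi=\{0=t_0<\dots<t_k=t\}$ with mesh $|\pi|$ and tags $\xi_i\in[t_{i-1},t_i]$, put
\[
S_\pi(Y)=\sum_iY(\xi_i)\big(X(t_i)-X(t_{i-1})\big).
\]
We write $S_n(Y)$ for the sum over $[0,1]$ with $t_i=i2^{-n}$ and $\xi_i=t_{i-1}$.

\begin{defi}
A process $Y$ is \emph{$X$-integrable} on $[0,t]$ if the sums with $\xi_i=t_{i-1}$ converge in probability as $|\pi|\to0$. The limit is denoted by $\int_0^tY\,dX$.
\end{defi}

\begin{defi}
Let $\beta\in(0,1]$, $\theta\ge0$ and $q\in[2,\infty)$. The space $\Cl$ consists of the maps $Y:[0,1]\to L^q(P)$ for which there is a constant $\Lambda$ such that, for $0\le s\le t\le u\le1$,
\[
\|Y(t)-Y(s)\|_q\le\Lambda(t-s)^\beta,\qquad
\|\Delta_{s,u}(Y(t)-Y(s))\|_q\le\Lambda(t-s)^\beta(u-s)^\theta .
\]
It is a Banach space with the norm $\|Y\|=\|Y(0)\|_q+\inf\Lambda$.
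\end{defi}
No adaptedness is required. Randomness which is independent of $L$ may be included in every $\F_t$, and $\Delta_{s,u}$ then does not see it.

\begin{theorem}\label{main}
Let Assumptions A and B hold, let $q\ge\max(p',m)$, and suppose that
\begin{equation}\label{cond}
\beta+H+\min(\theta,1/p')>1 .
\end{equation}
Then every $Y\in\Cl$ is $X$-integrable on $[0,t]$ for all $t\le1$, and $S_\pi(Y)\to\int_0^tY\,dX$ in probability for every choice of tags. If $X$ is reduced and $t=1$, then
\begin{equation}\label{rate}
\Big\|S_\pi(Y)-\int_0^1Y\,dX\Big\|_1\le C\|Y\|\,|\pi|^\varepsilon\log\frac2{|\pi|},\qquad
\varepsilon=\beta\Big(1-\frac{1-H}{\beta+\min(\theta,1/p')}\Big).
\end{equation}
\end{theorem}
If $\sigma$ has bounded paths on $[-1,1]$, then $r=\infty$ and $q=p'$ are admissible. Unbounded volatility requires higher moments of $Y$, but it does not change \eqref{cond}.

\subsection{Convergence of the Riemann sums}
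In this subsection $X$ is reduced and the hypotheses of Theorem~\ref{main} hold. Since $\Cl$ decreases in $\theta$, we may assume $\theta\le1/p'$. We also normalise $\|Y\|=1$.

Let $\Dy_k$ be the set of \emph{cells} $((i-1)2^{-k},i2^{-k}]$, $1\le i\le2^k$. For a cell $I$, let $3I$ be the closed interval with the same centre and three times the length. If $U$ is a sum indexed by the cells of one level, $U^*$ denotes the largest modulus of its partial sums, taken from left to right.

The following lemma is the key estimate. For $J\in\Dy_k$ and $0\le j\le k$, let $a_J$ be the left endpoint of $J$, and let $b_j(J)$ be the right endpoint of the cell of $\Dy_j$ containing $J$.

\begin{lem}\label{tree}
Let $f\in L^m[0,1]$, and let $Z_J\in L^q(P)$ for $J\in\Dy_k$. Put
\[
d_{-1}=\max_J\|Z_J\|_q,\qquad d_j=\max_J\|\Delta_{a_J,b_j(J)}Z_J\|_q\quad(0\le j\le k).
\]
Then
\[
\Big\|\Big(\sum_{J\in\Dy_k}Z_J\int_Jf\sigma\,dL_R\Big)^*\Big\|_1\le C|f|_m\sum_{j=-1}^k2^{j/p'}d_j .
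\]
\end{lem}
\begin{proof}
Let $Z^j_J=\E[Z_J\,|\,\F_{a_J,b_j(J)}]$, $Z^{-1}_J=0$ and $V^j_J=Z^j_J-Z^{j-1}_J$, so that
\[
Z_J=\sum_{j=0}^kV^j_J+(Z_J-Z^k_J).
\]
The $\sigma$-fields increase with $j$. Hence $V^j_J$ is a conditional expectation of $Z_J-Z_J^{j-1}$, and $\|V^j_J\|_q\le d_{j-1}$.

Fix $j$ and put $V^j=\sum_JV^j_J\I_J$. On a cell $I=(a,b]\in\Dy_j$, this process is predictable for $(\F_{t,b})_{t\le b}$. Therefore
\[
\sum_{J\subset I}V^j_J\int_Jf\sigma\,dL_R=\int_IV^jf\sigma\,dL_R
\]
is an It\^o integral in that filtration, and the same is true of the partial sums. By \eqref{BDG}, the contribution of $V^j$ is at most
\[
C\sum_{I\in\Dy_j}\Big(\E\int_I|V^jf\sigma|^pds\Big)^{1/p}
\le C2^{j/p'}\Big(\E\int_0^1|V^jf\sigma|^pds\Big)^{1/p}\le C2^{j/p'}d_{j-1}|f|_m .
\]
The last step is H\"older's inequality on $\Omega\times[0,1]$, with $1/p=1/m+1/r$ and $m\le q$. Since $p'\le q$, the remainder contributes at most
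\[
\sum_J\|Z_J-Z^k_J\|_{p'}\Big\|\int_Jf\sigma\,dL_R\Big\|_p\le C2^{k/p'}d_k|f|_m . \qedhere
\]
\end{proof}

A \emph{local sum of level $n$} is a random variable
\[
U=\sum_{I\in\Dy_n}Z_I\big(X(v_I)-X(u_I)\big),\qquad Z_I=Y(s'_I)-Y(s_I),
\]
where $s_I,s_I',u_I,v_I$ are deterministic points of $3I\cap[0,1]$.

\begin{proposition}\label{locsum}
Every local sum of level $n$ satisfies $\|U^*\|_1\le C(n+1)2^{-\varepsilon n}$.
\end{proposition}
\begin{proof}
Put $h=2^{-n}$, so that $\|Z_I\|_q\le Ch^\beta$. For $u<v$, \eqref{BDG}, \eqref{expo} and the inequalities of H\"older and Minkowski give
\[
\|X_2(v)-X_2(u)\|_p\le C\int_u^v|\partial_tg(x,\cdot)\I_{(-1,0]}|_m\,dx\le C\int_u^vx^{\alpha+1/m-1}dx .
\]
The last integrand is integrable on $[0,1]$, and the intervals $3I$ have bounded overlap. So $X_2$ contributes at most $Ch^\beta\le Ch^\varepsilon$. The same holds for $X_3$, and it remains to consider $X_1$.

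\emph{Step 1: splitting the kernel.} Let $f_I=(g(v_I,\cdot)-g(u_I,\cdot))\I_{(0,1]}$. For $k\le n$ let $I(k)$ be the cell of $\Dy_k$ containing $I$. The intervals $3I(k)$ decrease in $k$, and $3I(0)\supset[0,1]$. Hence $f_I=\sum_{k=0}^nf_{I,k}$, where $f_{I,n}$ is the restriction of $f_I$ to $3I$, and $f_{I,k}$, $k<n$, is its restriction to $3I(k)\setminus3I(k+1)$. With $\rho=2^{-k}$ we have
\begin{equation}\label{fIk}
|f_{I,k}|_m\le Ch\rho^{\alpha-1+1/m}.
\end{equation}
For $k\ge n-1$ this follows from the bound on $g$ and \eqref{expo}. For $k\le n-2$, the points outside $3I(k+1)$ have distance at least $\rho/2-h\ge\rho/4$ from $3I$. The bound on $\partial_tg$ then gives $|f_{I,k}(s)|\le Ch\rho^{\alpha-1}$, which implies \eqref{fIk}.

Fix $k$. We have to estimate
\begin{equation}\label{Uk}
U_k=\sum_{I\in\Dy_n}\ \sum_{J\in\Dy_k,\,J\subset3I(k)}Z_I\int_Jf_{I,k}\,\sigma\,dL_R .
\end{equation}
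Sort the pairs $(I,J)$ by the difference of their left endpoints. There are at most $3\rho/h$ classes, and within a class $J$ is a strictly increasing function of $I$. Each class thus gives a sum as in Lemma~\ref{tree}, with zero terms for unused $J$. Its function $f$ consists of at most $1/\rho$ disjoint pieces satisfying \eqref{fIk}, so $|f|_m\le Ch\rho^{\alpha-1}$.

\emph{Step 2: the numbers $d_j$.} Let $(I,J)$ occur in \eqref{Uk} and let $0\le j\le k$. Write $3I(k)\cap[0,1]=[a,a']$ and $u=\max(a',b_j(J))$. Then
\[
[a_J,b_j(J)]\subset[a,u],\qquad u-a\le3\cdot2^{-j},\qquad a'-a\le3\rho .
\]
Since $Z_I=(Y(s_I')-Y(a))-(Y(s_I)-Y(a))$, inequality \eqref{best} yields
\[
\|\Delta_{a_J,b_j(J)}Z_I\|_q\le2\|\Delta_{a,u}Z_I\|_q\le C\rho^\beta2^{-j\theta}.
\]
Therefore $d_j\le C\min(h^\beta,\rho^\beta2^{-j\theta})$, and this also holds for $j=-1$ because $h\le\rho$. Put $\eta=(1-H)/(\beta+\theta)$. By \eqref{cond}, $0<\eta<1$, and $\varepsilon=\beta(1-\eta)$. Taking a geometric mean of the two bounds,
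\[
d_j\le Ch^\varepsilon\rho^{\eta\beta}2^{-j\eta\theta}.
\]
As $\eta\theta<1/p'$, summing a geometric series gives
\[
\sum_{j=-1}^k2^{j/p'}d_j\le Ch^\varepsilon\rho^{\eta(\beta+\theta)-1/p'}=Ch^\varepsilon\rho^{1-H-1/p'}=Ch^\varepsilon\rho^{-\alpha}.
\]
By Lemma~\ref{tree},
\[
\|U_k^*\|_1\le C\,\frac\rho h\cdot h\rho^{\alpha-1}\cdot h^\varepsilon\rho^{-\alpha}=Ch^\varepsilon .
\]
Summing over $0\le k\le n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{local} we may assume that $X$ is reduced. We may also take $t=1$. Indeed, $Y(\cdot\wedge t)\in\Cl$, and its sums over partitions of $[0,1]$ containing $t$ are the sums of $Y$ over $[0,t]$ plus $Y(t)(X(1)-X(t))$.

Count the point $0$ as belonging to the first cell of each level. Let $Y_n(x)$ be the value of $Y$ at the left endpoint of the cell of $\Dy_n$ containing $x$. Take a tagged partition with $|\pi|\le2^{-n_0}$, and define $n_i\ge n_0$ by $2^{-n_i-1}<t_i-t_{i-1}\le2^{-n_i}$. Then
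\begin{equation}\label{tele}
Y(\xi_i)=Y_{n_0}(\xi_i)+\sum_{n=n_0+1}^{n_i}(Y_n-Y_{n-1})(\xi_i)+(Y-Y_{n_i})(\xi_i).
\end{equation}
We insert this into $S_\pi(Y)$ and treat the three terms in turn.

Let $x_l=l2^{-n_0}$. Put $y_0=0$, and for $l\ge1$ let $y_l=t_i$, where $i$ is the last index with $\xi_i\le x_l$. Then $|y_l-x_l|\le|\pi|$ and $y_{2^{n_0}}=1$. The first term of \eqref{tele} contributes $\sum_lY(x_{l-1})(X(y_l)-X(y_{l-1}))$. By summation by parts, this equals
\[
S_{n_0}(Y)+\sum_l\big(Y(x_{l-1})-Y(x_l)\big)\big(X(y_l)-X(x_l)\big),
\]
and the last sum is a local sum of level $n_0$.

Next fix $n$ and $I\in\Dy_n$. The indices $i$ with $\xi_i\in I$ are consecutive. All of them except possibly the first and the last satisfy $[t_{i-1},t_i]\subset I$, and hence $n_i\ge n$. So the indices with $\xi_i\in I$ and $n_i\ge n$ are consecutive as well, and their intervals join to a single subinterval of $3I$. As $Y_n-Y_{n-1}$ is constant on $I$, the second term of \eqref{tele} contributes one local sum of each level $n>n_0$.

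Finally, at most three indices satisfy $\xi_i\in I$ and $n_i=n$, since at most one of the corresponding intervals fits inside $I$. So the third term contributes at most three local sums of each level $n\ge n_0$.

Proposition~\ref{locsum} now gives
\[
\|S_\pi(Y)-S_{n_0}(Y)\|_1\le C\sum_{n\ge n_0}(n+1)2^{-\varepsilon n}\le C(n_0+1)2^{-\varepsilon n_0}.
\]
In particular $(S_n(Y))$ is a Cauchy sequence in $L^1(P)$. Choosing $n_0$ as large as possible yields \eqref{rate}.
\end{proof}

\subsection{Optimality}
Condition \eqref{cond} cannot be relaxed, even for constant volatility.

\begin{theorem}\label{sharp}
Let $L$ be any non-deterministic L\'evy process satisfying Assumption A, let $H=\alpha+1/p\in(0,1)$, and let $X(t)=\int_0^t(t-s)^\alpha dL(s)$. Let $q=p'$ or, if $c>0$, let $q\in[2,\infty)$ be arbitrary. If \eqref{cond} fails, there is $Y\in\Cl$ for which the sequence $(S_n(Y))$ is not bounded in probability.
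\end{theorem}
\begin{proof}
Suppose not. The maps $S_n:\Cl\to L^0(P)$ are linear and continuous. By the Banach--Steinhaus theorem \citep[Theorem 2.6]{Rudin}, the set $\{S_n(Y):n\ge0,\ \|Y\|\le1\}$ is then bounded in probability.

Choose $R<\infty$ so that the martingale $M=L_R-\E L_R$ is not zero. The event that $L$ has no jump of modulus larger than $R$ in $[0,1]$ has positive probability and is independent of $M$. On this event, $X$ differs from $X^M(t)=\int_0^t(t-s)^\alpha dM(s)$ by a deterministic function of finite variation. So the boundedness persists for sums with respect to $X^M$, if we restrict to integrands which are functionals of $M$.

By \eqref{BDG}, $X^M$ is continuous in $L^p(P)$. If $Y:[0,1]\to L^q(P)$ is continuously differentiable, summation by parts shows that the sums with respect to $X^M$ converge in $L^1(P)$ to
\[
Y(1)X^M(1)-G(Y),\qquad G(Y):=\int_0^1X^M(u)Y'(u)\,du .
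\]
The first term has $L^1$ norm at most $C\|Y\|$. It therefore suffices to find continuously differentiable functionals $Y^j$ of $M$, bounded in $\Cl$, such that $(G(Y^j))$ is not bounded in probability. Since $H+1/p'=\alpha+1$, the failure of \eqref{cond} leaves two cases.

\emph{Case 1: $\beta+\theta\le1-H$.} Let $M'=cB$ if $c>0$, and $M'=M$ otherwise. Then $\|\int_0^1f\,dM'\|_q\le C|f|_{p'}$ for deterministic $f$. For $c>0$ this holds by Gaussianity. For $c=0$ it is the moment inequality in \citet[Theorem V.66]{P}, as $q=p'\ge2$ and the jumps are bounded. Put
\[
\phi_j(x)=-\int_{1/j}^1\I_{\{|x|\le y\}}\,y^{-\alpha-1}dy,\qquad Y^j(t)=\int_0^1\phi_j(t-s)\,dM'(s).
\]
The derivative $\phi_j'(x)=\mathrm{sgn}(x)|x|^{-\alpha-1}\I_{\{1/j\le|x|\le1\}}$ is bounded, so $Y^j$ is continuously differentiable in $L^q(P)$. Given $h\in(0,1]$, split the integral defining $\phi_j$ at $y=h$. The part $y\le h$ has $L^{p'}$ norm at most $C\int_0^hy^{-H}dy\le Ch^{1-H}$. The derivative of the other part has $L^{p'}$ norm at most $Ch^{-H}$. Hence
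\[
|\phi_j|_{p'}\le C,\qquad|\phi_j(\cdot+h)-\phi_j|_{p'}\le Ch^{1-H}.
\]
As $(t-s)^{1-H}\le(t-s)^\beta(u-s)^\theta$, the sequence $(Y^j)$ is bounded in $\Cl$.

For a kernel $\Phi$ on $[0,1]^2$ consider
\[
Q(\Phi)=\int_0^1\!\!\int_0^{s-}\Phi(v,s)\,dM'(v)\,dM(s)+\int_0^1\!\!\int_0^{v-}\Phi(v,s)\,dM(s)\,dM'(v).
\]
Two applications of \eqref{BDG} show that $Q$ is a bounded map from $L^p([0,1]^2)$ to $L^p(P)$. Also, $f\mapsto\int_0^1f\,d[M']$ is bounded from $L^1[0,1]$ to $L^1(P)$, and $[M,M']=[M']$. We may thus apply It\^o's product formula to $X^M(u)(Y^j)'(u)$ and integrate in $u$. This gives
\[
G(Y^j)=Q(\Phi_j)+\int_0^1\Phi_j(s,s)\,d[M'](s),\qquad\Phi_j(v,s)=\int_s^1(u-s)^\alpha\phi_j'(u-v)\,du .
\]
With $g_s(u)=(u-s)^\alpha\I_{\{s<u\le1\}}$ we have
\[
\Phi_j(v,s)=\int_{1/j}^1x^{-\alpha-1}\big(g_s(v+x)-g_s(v-x)\big)dx .
\]
Moreover $|g_s(\cdot+x)-g_s(\cdot-x)|_p\le C(x^H+x^{1/p})$. Here the first term comes from scaling and $0<H<1$, and the second allows for the cut-off at $u=1$. Since $\alpha<H$ and $\alpha<1/p'\le1/p$, Minkowski's inequality bounds $|\Phi_j(\cdot,s)|_p$ uniformly in $j$ and $s$. So $Q(\Phi_j)$ is bounded in $L^p(P)$. However, $\Phi_j(s,s)=\log^+(j(1-s))$. Hence the second term of $G(Y^j)$ tends to infinity on the event $\{[M'](1/2)>0\}$, which has positive probability.

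\emph{Case 2: $\beta\le-\alpha$.} Here $-1<\alpha<0$, and we use partial sums of the Weierstrass function. Let $\omega_k=2\pi2^k$ and $Y^j(t)=\sum_{k=1}^j\omega_k^\alpha e^{i\omega_kt}$. These functions are deterministic and uniformly H\"older continuous of order $-\alpha$. So their real and imaginary parts are bounded in $\Cl$. Interchanging the integrals, as \eqref{BDG} permits,
\[
G(Y^j)=i\int_0^1\sum_{k=1}^je^{i\omega_ks}\int_0^{\omega_k(1-s)}y^\alpha e^{iy}\,dy\;dM(s).
\]
For every $x>0$, the integral $\int_0^xy^\alpha e^{iy}dy$ differs from $\zeta=\Gamma(1+\alpha)e^{i\pi(1+\alpha)/2}\ne0$ by at most $2x^\alpha$. Since $\sum_k\omega_k^\alpha<\infty$ and $(1-s)^\alpha\in L^p[0,1]$, the variables $G(Y^j)-i\zeta W_j$ are bounded in $L^p(P)$, where
\[
W_j=\int_0^1\sum_{k=1}^je^{i\omega_ks}\,dM(s).
\]
Now $\E|W_j|^2=j\,\E[M(1)^2]$, and the moment inequality cited above gives
\[
\E|W_j|^4\le C\int_0^1\Big|\sum_{k=1}^je^{i\omega_ks}\Big|^4ds\le Cj^2 .
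\]
By the Paley--Zygmund inequality, $(W_j)$ is not bounded in probability. So $G$ is unbounded on the real or on the imaginary parts of the $Y^j$.
\end{proof}

\subsection{Comparison with the Malliavin calculus definition}\label{SectComp}
We return to the $L^2$ setting, with $X(t)=\int_0^tg(t,s)\sigma(s)\,dL(s)$ and $\sigma$ bounded and predictable. For now we only assume that $g(t,\cdot)\in L^2[0,1]$ for all $t$, and that $g(\cdot,s)$ is right-continuous and of locally bounded variation on $(s,1]$. Let $Y$ be a measurable process with $Y(t)\in\mathbb D^{1,2}$ for which
\[
K(s)=\mathcal K_g(Y)(s):=Y(s)g(1,s)+\int_s^1\big(Y(u)-Y(s)\big)\,g(du,s)
\]
is defined. \citet{BBPV} build their integral from $K(s)$ and $D_{s,z}K(s)$. The latter is a value on the diagonal and depends on the version of the derivative, so a convention is needed. For step processes there is a natural choice. With $t_i=i2^{-n}$, put
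\begin{align*}
K_n(s)&=\mathcal K_g(Y_n)(s)=\sum_iY(t_{i-1})\big(g(t_i,s)-g(t_{i-1},s)\big),\\
T_n(s,z)&=\sum_iD_{s,z}Y(t_{i-1})\big(g(t_i,s)-g(t_{i-1},s)\big).
\end{align*}
We say that $Y$ has the \emph{trace} $T$ if $eT_n\to eT$ in $L^1(P\times\mu)$, and we read $D_{s,z}K(s)$ as $T(s,z)$.

\begin{theorem}\label{compare}
Suppose that $Y$ has the trace $T$ and that one of the following holds:
\begin{enumerate}
\item[(a)] the hypotheses of Theorem~\ref{main} are satisfied with $p=q=2$;
\item[(b)] $eK_n\to eK$ in $\mathbb L_w$ for a non-decreasing $w$ with $A_w<\infty$.
\end{enumerate}
Then $S_n(Y)$ converges in $L^1(P)$. The limit equals
\begin{equation}\label{mixed}
\delta\big(e\sigma(K+\I_{\{z\ne0\}}T)\big)+\int_\T e\sigma T\,d\mu
\end{equation}
whenever the Skorohod integral in \eqref{mixed} exists.
\end{theorem}
For $L=B$ and for $c=0$, formula \eqref{mixed} gives the two definitions of \citet{BBPV}. If $L=B$ and (b) holds, the Skorohod integral exists automatically by Theorem~\ref{mult}.
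\begin{proof}
For $F\in\mathcal S$, duality and \eqref{product} give
\begin{equation}\label{dual}
\E[FS_n(Y)]=\E\int_\T e\sigma\big(K_n\,DF+T_nF^+\big)\,d\mu .
\end{equation}

Assume (b). By \eqref{rank2}, $\delta(e\sigma K_n)$ converges in $L^2(P)$. By \eqref{dual}, the variables $R_n=S_n(Y)-\delta(e\sigma K_n)$ satisfy
\[
|\E[F(R_n-R_{n'})]|\le\sup|\varphi|\;\E\int_\T|e\sigma(T_n-T_{n'})|\,d\mu .
\]
Every random variable bounded by $1$ is a limit in probability of elements of $\mathcal S$ with $\sup|\varphi|\le1$. So $(R_n)$, and hence $(S_n(Y))$, converges in $L^1(P)$.

Assume (a). Then $X$ is reduced with $R=\infty$, and $S_n(Y)$ converges in $L^1(P)$ by \eqref{rate}. Also $\beta+\alpha>0$. Let $h=2^{-n}$, and let $d(s)$ be the distance from $s$ to the right endpoint of its cell in $\Dy_n$. Applying $\mathcal K_g$ to $Y_n-Y$ gives
\[
\|K_n(s)-K(s)\|_2\le C\Big(h^\beta(1-s)^\alpha+\int_0^{d(s)}x^{\beta+\alpha-1}dx+h^\beta\int_{d(s)}^1x^{\alpha-1}dx\Big).
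\]
The integral of the right-hand side over $s$ is at most $C(n+1)h^{\beta+\min(\alpha,0)}$, which tends to zero.

In both cases the bounds in \eqref{product} let us pass to the limit in \eqref{dual}. The limit $S$ of $S_n(Y)$ satisfies
\[
\E[FS]=\E\int_\T e\sigma\big(K+\I_{\{z\ne0\}}T\big)DF\,d\mu+\E\Big[F\int_\T e\sigma T\,d\mu\Big],\qquad F\in\mathcal S .
\]
By duality, this identifies $S$ with \eqref{mixed}.
\end{proof}

\begin{rem}
The chaos expansion shows that $\|\Delta_{s,u}Z\|_2^2\le\E\int_{(s,u]\times\R}|DZ|^2d\mu$. Suppose that $Y$ is $\beta$-H\"older in $L^2(P)$, and that $t\mapsto D_{v,\cdot}Y(t)$ is $\beta$-H\"older in $L^2(P\times\bar\ell)$, uniformly in $v$. Then $Y\in\mathcal C_2^{\beta,1/2}$. The exponent $\theta$ thus interpolates between Young's theory and Malliavin calculus.
\end{rem}

\section{Some properties and applications}\label{SectProp}
Throughout this section Assumptions A and B are in force.

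\subsection{Fundamental properties}
\begin{proposition}
The integral is linear and has the following properties.
\begin{enumerate}
\item $\int_0^t\I_{(a,b]}\,dX=X(b)-X(a)$ for $0\le a<b\le t$.
\item If $Y$ is $X$-integrable and $Z$ is any random variable, then $\int_0^tZY\,dX=Z\int_0^tY\,dX$.
\item Let $Y^j$ be $X$-integrable and, for every $s$, let $Y(s)=Y^j(s)$ a.s.\ on $\Omega_j$, where $P(\Omega_j)\to1$. Then $Y$ is $X$-integrable, and $\int_0^tY\,dX=\int_0^tY^j\,dX$ a.s.\ on $\Omega_j$.
\item If $X$ is a semimartingale and $Y$ is adapted and c\`agl\`ad, then $\int_0^tY\,dX$ is the It\^o integral.
\end{enumerate}
\end{proposition}
\begin{proof}
For reduced $X$, \eqref{BDG} and the kernel bounds give $\|X(v)-X(u)\|_p\le C|v-u|^{H-1/r}$. By Lemma~\ref{local}, $X$ is continuous in probability, and (1) follows. Linearity, (2) and (3) hold for the Riemann sums and pass to limits in probability. Part (4) is the dominated convergence theorem for It\^o integrals.
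\end{proof}

Part (2) holds with or without jumps. Proposition 6(2) in the 2012 preprint of \citet{BBPV} has an additional term in the pure jump case. Its proof uses the Leibniz rule for $D_{s,z}$, and the additional term cancels once the product $D_{s,z}Z\,D_{s,z}K$ is included, as in \eqref{product}.

\begin{proposition}
In Theorem~\ref{main}, suppose also that $\beta q>1$ and that $X$ has bounded paths. Then, with $t_i=i2^{-n}$, the processes
\[
S_n(Y)(t)=\sum_iY(t_{i-1})\big(X(t_i\wedge t)-X(t_{i-1}\wedge t)\big)
\]
converge almost surely, uniformly in $t\in[0,1]$. In particular, if $X$ is continuous or c\`adl\`ag, then $t\mapsto\int_0^tY\,dX$ has a version with the same property.
\end{proposition}
\begin{proof}
The difference $U_n=S_{n+1}(Y)-S_n(Y)$ is a local sum of level $n$, in which $Z_I$ is the increment of $Y$ over the left half of $I$. Separating the cell which contains $t$ gives
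\[
\sup_t|S_{n+1}(Y)(t)-S_n(Y)(t)|\le U_n^*+2\sup_t|X(t)|\max_{I\in\Dy_n}|Z_I| .
\]
By Lemma~\ref{local} and Proposition~\ref{locsum}, $\sum_nU_n^*<\infty$ a.s. The maximum has $L^q$ norm at most $C2^{-n(\beta-1/q)}$, so it is a.s.\ summable too.
\end{proof}

\subsection{Applications}
For simplicity, let $\sigma$ have bounded paths on $[-1,1]$. It may depend on the past of $L$ in an arbitrary way.

\subsubsection{Functionals of the whole driving path}
\begin{proposition}
Let $Y(t)=F(t,L)$, where $F(t,\cdot)$ is a bounded measurable functional of c\`adl\`ag paths on $[0,1]$. Suppose that, for some $\kappa\in(0,1]$, the differences $F_{s,t}=F(t,\cdot)-F(s,\cdot)$ satisfy
\[
|F_{s,t}(x)|\le C|t-s|^\beta,\qquad|F_{s,t}(x)-F_{s,t}(y)|\le C|t-s|^\beta\sup_v|x(v)-y(v)|^\kappa .
\]
If $\beta+H+\min(\kappa/p,1/p')>1$, then $Y$ is $X$-integrable.
\end{proposition}
\begin{proof}
The path $\hat L(v)=L(v)-L(v\wedge u)+L(v\wedge s)$ is $\F_{s,u}$-measurable. Put $\xi=1\wedge\sup_v|L(v)-\hat L(v)|$. A jump of modulus larger than $1$ occurs in $(s,u]$ with probability at most $C(u-s)$, so \eqref{BDG} gives $\E[\xi^p]\le C(u-s)$. By \eqref{best}, Jensen's inequality and $\xi\le1$,
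\[
\|\Delta_{s,u}F_{s,t}(L)\|_{p'}\le C(t-s)^\beta\|\xi^\kappa\|_{p'}\le C(t-s)^\beta(u-s)^{\min(\kappa/p,1/p')}.
\]
Now apply Theorem~\ref{main} with $q=p'$.
\end{proof}
For Lipschitz functionals the condition is $\beta>-\alpha$. By Case 2 in the proof of Theorem~\ref{sharp}, it is needed even when $F$ does not depend on the path. For the gamma kernel with $\nu=5/6$ and $p=2$ it reads $\beta>1/6$, whereas Young's condition is $\beta>2/3$.

\subsubsection{Integrands which look ahead}
\begin{ex}
Let $Y(t)=f(L(t+a))$, where $a>0$ and $f$ is bounded with two bounded derivatives. This describes an investor who sees the driving noise a time $a$ in advance. For $s\le t\le u\le s+a$ put
\[
A=L(u)-L(s),\qquad A'=L(t+a)-L(s+a),\qquad Z=L(s+a)-A .
\]
Then $f(Z+A')-f(Z)$ is $\F_{s,u}$-measurable, and it differs from $Y(t)-Y(s)$ by at most $C(1\wedge|A|)(1\wedge|A'|)$. Also $|Y(t)-Y(s)|\le C(1\wedge|A'|)$, and this bound alone suffices when $u-s>a$. Since $A$ and $A'$ are independent and $\E[1\wedge L(h)^2]\le Ch$, we get $Y\in\mathcal C_2^{1/2,1/2}$. Taking $p=2$, we conclude that $Y$ is $X$-integrable for every L\'evy process and every $H\in(0,1)$.
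\end{ex}

\section{Conclusion and outlook}\label{SectConcl}
We have constructed an anticipative integral for \V\ processes on the real line, driven by an arbitrary L\'evy process and with no smoothness assumption on the volatility. Condition \eqref{cond} is necessary and sufficient on the scale $\Cl$. In the presence of a Gaussian part, the same is true of the condition $A_w<\infty$ for Skorohod integrability on the scale $\mathbb L_w$.

Both statements concern classes of integrands, and an individual process outside these classes may still be integrable. In particular, we do not claim that Riemann sums converge for every element of the abstractly defined domain of \citet{BBPV}. For $H<1/2$, integrands of the form $f(X)$ generally fall outside \eqref{cond}, and it would be interesting to treat them by combining Lemma~\ref{tree} with a renormalisation. Another natural question is the extension to ambit fields.

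\end{document}
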